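\documentclass[11pt,a4paper,twoside,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\proj}{\operatorname{proj}}
\newcommand{\inte}{\operatorname{int}}

\title[The sharp ABP fiber estimate]
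{An Elementary Proof of the Sharp ABP Fiber Estimate in Codimension at Most Four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the sharp averaged fiberwise $L^\infty$ estimate of
Han and Xu for the ABP contact set of an immersed submanifold of codimension
at most four.  Polar coordinates centered at the point of a convex set nearest
to the origin reduce the estimate to the inequality $3\beta^2-\beta^3\leq2$ on
$[0,1]$.  This replaces the spherical Steiner formula, the Gauss--Bonnet
theorem, the curvature measures and the approximation arguments of the
original proof.  The same computation gives rigidity.  We also derive the
sharp ellipsoidal Michael--Simon--Sobolev inequality and its equality cases.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

\subsection{Motivation and background}

In the Alexandrov--Bakelman--Pucci approach to isoperimetry, due to Cabr\'e
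\cite{Cabre}, the volume of a target body is bounded by the integral of a
Jacobian over a contact set; see \cite{CabreRosOtonSerra} for anisotropic
targets.  Brendle \cite{Brendle} carried this method to the normal bundle of a
submanifold.  He obtained the Sobolev inequality of Allard \cite{Allard} and
Michael--Simon \cite{MichaelSimon} with a constant that is optimal in
codimension $m\leq2$.  In that range there are also a transport proof
\cite{BrendleEichmair}, an ellipsoidal Wulff inequality \cite{DuYiZhao}, and
extensions to varifolds \cite{Santilli,Tsiamis}.  The sharp $L^2$ inequality,
which is conformally invariant, is known in every codimension
\cite{CaseMengesha}.

Han and Xu \cite{HanXu} extended the sharp $L^1$ inequality to $m\leq4$, for
every ellipsoidal target.  Their main theorem is a lower bound for an average
of the suprema of the Jacobian on the normal fibers.  It rests on a radial
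estimate for convex sets in $\R^4$, which they prove in polar coordinates
about the origin.  If the set misses the origin, the growing sphere meets it
in new directions, and the rate at which these appear has to be controlled.
For this they use the spherical Steiner formula and Gauss--Bonnet for smooth
bodies, continuity of curvature measures for nonsmooth ones, a coarea
computation for polytopes, and approximation by polytopes.  A jointly
measurable choice of BV representatives then allows integration over the
fibers \cite[Lemmas~3.1--3.4]{HanXu}.

We move the pole to the point of the convex set nearest to the origin.  Every
relevant ray then starts in the set and moves away from the origin, so no new
directions appear, and the radial estimate can be checked on each ray by
differentiating an explicit function twice.  We also work with second
differences of volumes, which are defined everywhere and commute with
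integration.  The fiber estimate and its rigidity then follow together from
Fatou's lemma.

The three results stated below are due to Han and Xu, and so is the strategy
of slicing the Jacobian into convex superlevel sets and taking two derivatives
in the squared radius.  Brendle's argument corresponds to taking one.  Our
contribution is the proof in Section~\ref{sec:fiber}.  The device of centering
a convex set at the point where a radial density is largest is familiar from
the Gaussian waist inequality \cite{Gromov,Klartag}.  Sections
\ref{sec:transport} and \ref{sec:applications} follow \cite{Brendle,HanXu},
with some shortcuts, and are included so that no result of those papers is
assumed.

\subsection{Main results}

We keep the notation of \cite{HanXu}.  Throughout,
$X:\Sigma^n\to\R^{n+m}$, $m\geq1$, is a smooth immersion of a compact manifold
whose smooth boundary may be empty.  Its second fundamental form is $\II$, its
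mean curvature vector is $H=\tr\II$, and its outward unit conormal is $\eta$.
The volume measures of $\Sigma$ and $\partial\Sigma$ are $\mu$ and $\sigma$.
Tangent vectors are identified with their images under $dX$.  We denote by
$\B^k_R$ the open ball of radius $R$ about $0\in\R^k$, and put
$\omega_k=|\B^k_1|$ and $h_L(z)=\sup_{\xi\in L}\langle z,\xi\rangle$.

Fix a bounded open convex set $\cK\subset\R^{n+m}$ and a function
$u\in C^{2,\alpha}(\Sigma)$, $0<\alpha<1$, such that
\begin{equation}\label{eq:boundary}
 \langle\nabla^\Sigma u,\eta\rangle=h_{\cK}(\eta)
 \qquad\text{on }\partial\Sigma.
\end{equation}
For $y\in N_x\Sigma$, put
\[
 v(x)=\nabla^\Sigma u(x),\qquad \Phi(x,y)=v(x)+y,\qquad
 Q_x(y)=D^2_\Sigma u(x)-\langle\II(x),y\rangle.
\]
The contact set $\cC$ consists of the pairs $(x,y)$ such that
$x\in\inte\Sigma$, $\Phi(x,y)\in\cK$, and $x$ is a global minimum point of
$u-\langle X,\Phi(x,y)\rangle$ on $\Sigma$.  Let $\cC_x\subset N_x\Sigma$ be
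its fiber over $x$, and set
\[
 J_x=\det Q_x\,\mathbf1_{\cC_x},\qquad
 \vartheta(x)=\#\{x'\in\Sigma:X(x')=X(x),\ u(x')=u(x)\}.
\]

\begin{theorem}[Inverse transport, {\cite[Theorem~1.1]{HanXu}}]
\label{thm:transport}
In this setting the following statements hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The form $Q_x(y)$ is positive semidefinite on $\cC$, and every Borel
function $\varphi:\cK\to[0,\infty]$ satisfies
\begin{equation}\label{eq:area}
 \int_\Sigma\int_{\cC_x}\varphi(\Phi(x,y))J_x(y)\dd y\,
 \frac{\mathrm d\mu(x)}{\vartheta(x)}=\int_{\cK}\varphi\dd\xi.
\end{equation}
\item Given a Borel probability density $\rho$ on $\cK$, let $I_\rho(x)$ be
the mass of the measure $\rho(\Phi(x,y))J_x(y)\dd y$ on $\cC_x$.  Let
$\nu_{x,\rho}$ be its normalization if $0<I_\rho(x)<\infty$, and $\delta_0$
otherwise.  Then $\nu_{x,\rho}$ is a Borel probability kernel and
$\mathrm d\lambda_{u,\rho}=\vartheta^{-1}I_\rho\dd\mu$ is a probability
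measure.  The image $\pi_{u,\rho}$ of
$\mathrm d\nu_{x,\rho}(y)\dd\lambda_{u,\rho}(x)$ under
$(x,y)\mapsto(x,\Phi(x,y))$ is an optimal coupling of $\lambda_{u,\rho}$ and
$\rho\dd\xi$ for the cost $\frac12|X(x)-\xi|^2$.
\item The gradient of the convex function
$\Psi(\xi)=\max_\Sigma(\langle X,\xi\rangle-u)$ pushes $\rho\dd\xi$ forward to
$X_\#\lambda_{u,\rho}$, and so is the Brenier map between these measures.
\end{enumerate}
\end{theorem}

Now let the target be a centered ellipsoid,
\[
 \cK=\cE=\{\xi:\langle G\xi,\xi\rangle<1\},\qquad
 G=G^{\mathsf T}>0,\qquad c_{\cE}=(\det G)^{-1/2},
\]
with normal slices $\cE_x=\{y\in N_x\Sigma:v(x)+y\in\cE\}$.  Take
$\rho=1/|\cE|$ and drop it from the notation.  With $G_{NN}$ the block of $G$
on $N_x\Sigma$, define
\[
 w_x=(\det G_{NN})^{-1/2},\qquad b(x)=\|J_x\|_{L^\infty(N_x\Sigma)}.
\]
If $b(x)>0$, the density of $\nu_x$ has $L^\infty$ norm
$p_\infty(x)=b(x)/\int J_x\dd y$.  If $b(x)=0$, put $p_\infty(x)=0$.  The main
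theorem is the following.

\begin{theorem}[Sharp fiber estimate, {\cite[Theorem~1.2]{HanXu}}]
\label{thm:fiber}
If $1\leq m\leq4$, then
\begin{equation}\label{eq:fiber}
 \int_\Sigma w_xp_\infty(x)\dd\lambda_u(x)\geq\frac{\omega_n}{\omega_{n+m}},
\end{equation}
and the constant is attained for every $\cE$.  In case of equality,
$\mu$-almost every $x$ with $p_\infty(x)>0$ satisfies
\begin{equation}\label{eq:rigidity}
 \cC_x=\cE_x,\qquad \det Q_x\equiv b(x)\quad\text{on }\cE_x.
\end{equation}
\end{theorem}

In \cite{HanXu}, the conclusion \eqref{eq:rigidity} is stated for $m=4$, in
coordinates in which $\cE_x$ is a ball.  Since
$p_\infty\dd\lambda_u=b\dd\mu/(\vartheta|\cE|)$ and
$|\cE|=c_{\cE}\omega_{n+m}$, inequality \eqref{eq:fiber} is the same as
\begin{equation}\label{eq:det}
 \int_\Sigma\frac{w_xb(x)}{\vartheta(x)}\dd\mu(x)\geq c_{\cE}\omega_n.
\end{equation}
For the application, let $V_*(\cE)$ be the least volume of an orthogonal
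projection $\proj_P\cE$ onto an $n$-plane $P$.

\begin{corollary}[Sharp Michael--Simon--Sobolev inequality,
{\cite[Corollary~1.3]{HanXu}}]\label{cor:MS}
If $n\geq2$, $1\leq m\leq4$, and $f\in C^\infty(\Sigma)$ is positive, then
\begin{equation}\label{eq:MS}
 \int_\Sigma h_{\cE}(\nabla^\Sigma f+fH)\dd\mu
 +\int_{\partial\Sigma}fh_{\cE}(\eta)\dd\sigma
 \geq nV_*(\cE)^{\frac1n}
 \Bigl(\int_\Sigma f^{\frac n{n-1}}\dd\mu\Bigr)^{\frac{n-1}n}.
\end{equation}
Equality occurs exactly when $\Sigma$ is connected, $f$ is constant, and $X$
embeds $\Sigma$ onto $x_0+r\,\overline{\proj_P\cE}$, where $x_0\in\R^{n+m}$,
$r>0$, and $|\proj_P\cE|=V_*(\cE)$.
\end{corollary}

The Wulff, P\'olya--Szeg\H{o} and $L^p$-Sobolev inequalities of
\cite[Section~4]{HanXu} are consequences of this corollary, and we do not
repeat their derivation.  For $m>4$ our argument gives \eqref{eq:det} with a
smaller constant, recorded at the end of Section~\ref{sec:fiber}.  It does not
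decide whether \eqref{eq:fiber} holds in that range.

\subsection{Organization}

Section~\ref{sec:transport} recalls the proof of Theorem~\ref{thm:transport}.
Section~\ref{sec:fiber} proves one lemma on convex sets and deduces
Theorem~\ref{thm:fiber} from it and \eqref{eq:area}.
Section~\ref{sec:applications} derives Corollary~\ref{cor:MS}.

\section{The inverse transport principle}\label{sec:transport}

The set $\cC$ is relatively closed in the open subset
$\{x\in\inte\Sigma,\ \Phi\in\cK\}$ of the normal bundle, so it is Borel.
Since $X$ is locally injective and $\Sigma$ is compact, distinct points with
the same image are uniformly separated.  Hence $\vartheta$ is bounded, and by
compactness each set $\{\vartheta\geq k\}$ is closed.  The measurability of
all fiber integrals below follows from Tonelli's theorem.  So does that of
$b$, because $b(x)>t\geq0$ means $|\{J_x>t\}|>0$.

\begin{proof}[Proof of Theorem \ref{thm:transport}]
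Let $\xi\in\cK$.  By \eqref{eq:boundary} and the openness of $\cK$, the
function $u-\langle X,\xi\rangle$ has positive outward derivative on
$\partial\Sigma$, so its minimum points are interior.  At such a point $x$,
the vector $y=\xi-v(x)$ is normal, and the Hessian $Q_x(y)$ is positive
semidefinite.  Thus $\Phi(\cC)=\cK$, and the preimages of $\xi$ in $\cC$
correspond bijectively to the minimum points.

For each minimum point $x$, the vector $X(x)$ is a subgradient of $\Psi$ at
$\xi$.  If $\Psi$ is differentiable at $\xi$, as it is almost everywhere, the
minimum points are therefore exactly the solutions of
\begin{equation}\label{eq:contact}
 X(x)=\nabla\Psi(\xi),\qquad u(x)=\langle X(x),\xi\rangle-\Psi(\xi).
\end{equation}
They form one fiber of $(X,u)$, so their weights $1/\vartheta$ add up to one.

The map $\Phi$ is $C^1$.  Its vertical derivative is the identity of
$N_x\Sigma$.  By the Weingarten formula, the tangential part of its horizontal
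derivative, for the normal connection, is $Q_x(y)$.  Its Jacobian on $\cC$ is
thus $J_x(y)$, and the area formula \cite[\S3.2]{Federer} gives (i).

By \eqref{eq:area}, $\lambda_{u,\rho}$ has mass one, so $I_\rho$ is finite
almost everywhere, and $\pi_{u,\rho}$ has the stated marginals.  Moreover,
\eqref{eq:contact} holds $\pi_{u,\rho}$-almost everywhere.  Its first equation
gives (iii).  Since $\langle X(x),\xi\rangle\leq u(x)+\Psi(\xi)$ for all
$(x,\xi)$, its second equation shows that $\pi_{u,\rho}$ maximizes the
integral of $\langle X(x),\xi\rangle$ among couplings of these marginals.
This is equivalent to minimizing the quadratic cost, and proves (ii).
\end{proof}

\section{The four-dimensional fiber estimate}\label{sec:fiber}

For $\varepsilon>0$, we use the backward second difference
\[
 D_\varepsilon F(s)
 =\frac{F(s)-2F(s-\varepsilon)+F(s-2\varepsilon)}{\varepsilon^2}.
\]
Limits as $\varepsilon\to0$ are taken along the sequence $\varepsilon=1/j$.
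The inequality in the next lemma is an integrated form of the radial estimate
\cite[Lemma~3.3]{HanXu}.

\begin{lemma}\label{lem:radial}
Let $B\subset\R^4$ be bounded and convex, and put
$W_B(s)=|\{z\in B:|z|^2<s\}|$ for $s\in\R$.  Then
\[
 D_\varepsilon W_B(s)\leq\pi^2\qquad\text{for all }s\in\R,\ \varepsilon>0.
\]
If $\limsup_{\varepsilon\to0}D_\varepsilon W_B(s)=\pi^2$ for some $s$, then
$s>0$ and $B\supset\B^4_{\sqrt s}$.
\end{lemma}

\begin{proof}
We may assume $B\neq\varnothing$.  Let $z_0$ be the point of $\overline B$
nearest to the origin.  Then $\langle z_0,z-z_0\rangle\geq0$ for
$z\in\overline B$.  Hence $\overline B$ is a union of segments
$\{z_0+re:0\leq r\leq\ell(e)\}$, where $e$ ranges over
\[
 \Theta=\{e\in\Sph^3:\langle z_0,e\rangle\geq0\}.
\]
Fix $e\in\Theta$ and put $a=\langle z_0,e\rangle\geq0$.  For $r\geq0$, the
quantity $|z_0+re|^2=|z_0|^2+2ar+r^2$ is less than $s$ exactly when
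\[
 r<r_e(s):=\sqrt{a^2+\max\{s-|z_0|^2,0\}}-a.
\]
As $\partial B$ is a null set, polar coordinates about $z_0$ give
\[
 W_B(s)=\frac14\int_\Theta F_e(s)\dd e,\qquad
 F_e(s)=\min\{\ell(e)^4,r_e(s)^4\}.
\]
For $s>|z_0|^2$ we have $r_e'=1/(2(r_e+a))$.  With
$\beta=r_e/(r_e+a)\in(0,1]$, this yields
\begin{equation}\label{eq:key}
 (r_e^4)'=\frac{2r_e^3}{r_e+a}=2\beta r_e^2,\qquad
 (r_e^4)''=3\beta^2-\beta^3\leq2.
\end{equation}
The first derivative tends to zero as $s\downarrow|z_0|^2$, and $r_e=0$ for
$s\leq|z_0|^2$.  Thus $r_e(s)^4-s^2$ is $C^1$ and concave on $\R$.  It follows
that $F_e(s)-s^2$, a minimum of two concave functions, is concave.  Therefore
$D_\varepsilon F_e\leq2$, and
\[
 D_\varepsilon W_B\leq\tfrac12|\Theta|\leq\tfrac12|\Sph^3|=\pi^2.
\]

Suppose that the upper limit at $s$ equals $\pi^2$.  Then $s>0$, since $W_B$
vanishes on $(-\infty,0]$, and $z_0=0$, since otherwise $\Theta$ is a
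hemisphere.  If $\ell(e)<\sqrt s=r_e(s)$, then $F_e$ is constant near $s$.
Fatou's lemma, applied to $2-D_\varepsilon F_e(s)\geq0$, now gives
$\pi^2\leq\frac12|\{\ell\geq\sqrt s\}|$.  So $\ell\geq\sqrt s$ almost
everywhere, and $\overline B\supset\B^4_{\sqrt s}$.  The convex set $B$
contains the interior of its closure, which proves the claim.
\end{proof}

To apply the lemma, write $G$ in blocks with respect to
$T_x\Sigma\oplus N_x\Sigma$ and put $S_x=G_{TT}-G_{TN}G_{NN}^{-1}G_{NT}$.
For tangent $v$ and normal $y$,
\begin{equation}\label{eq:square}
 \langle G(v+y),v+y\rangle=\langle S_xv,v\rangle+|z|^2,\qquad
 z=G_{NN}^{1/2}\bigl(y+G_{NN}^{-1}G_{NT}v\bigr).
\end{equation}
In particular $\proj_{T_x\Sigma}\cE=\{v:\langle S_xv,v\rangle<1\}$.  Since
$\det G=\det S_x\det G_{NN}$, the volume $V_x$ of this projection satisfies
\begin{equation}\label{eq:wV}
 w_xV_x=c_{\cE}\omega_n.
\end{equation}
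Taking $v=v(x)$, we use $z$ as an affine coordinate on $N_x\Sigma\cong\R^m$
and put $\tau_x=\langle S_xv(x),v(x)\rangle\geq0$.  Then
$\mathrm dy=w_x\dd z$ and $\cE_x=\{|z|^2<1-\tau_x\}$.

\begin{proof}[Proof of Theorem \ref{thm:fiber} in codimension four]
The fiber $\cC_x$ is convex, being cut out of $\cE_x$ by affine inequalities.
On it, $Q_x$ is affine and positive semidefinite, so $J_x^{1/n}$ is concave by
Minkowski's determinant inequality.  Hence $\{J_x>t\}$ is a bounded convex set
for each $t>0$.  Let $B_{x,t}\subset\R^4$ be this set in the coordinate $z$.

Since $b$ and $w$ are bounded, the measure
\[
 \mathrm d\gamma=\frac{w_x}{\vartheta(x)}\dd t\dd\mu(x)
 \qquad\text{on }A=\{(x,t):0<t<b(x)\}
\]
is finite.  Its mass $\gamma(A)$ is the left-hand side of \eqref{eq:det}.  For
$0<q\leq1$, take $\varphi=\mathbf1_{\sqrt q\,\cE}$ in \eqref{eq:area} and
insert $J_x=\int_0^{b(x)}\mathbf1_{\{J_x>t\}}\dd t$, which holds almost
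everywhere on each normal space.  By \eqref{eq:square},
\[
 c_{\cE}\omega_{n+4}\,q^{\frac{n+4}2}
 =\int_AW_{B_{x,t}}(q-\tau_x)\dd\gamma.
\]
Apply $D_\varepsilon$ at $q=1$ and let $\varepsilon\to0$.  The left-hand side
tends to $\frac14(n+4)(n+2)c_{\cE}\omega_{n+4}=\pi^2c_{\cE}\omega_n$.  On the
right, the integrands are at most $\pi^2$ by Lemma~\ref{lem:radial}, so
Fatou's lemma gives
\begin{equation}\label{eq:Fatou}
 \pi^2c_{\cE}\omega_n
 \leq\int_A\limsup_{\varepsilon\to0}
 D_\varepsilon W_{B_{x,t}}(1-\tau_x)\dd\gamma
 \leq\pi^2\gamma(A).
\end{equation}
This is \eqref{eq:det}.

If equality holds, the integrand in \eqref{eq:Fatou} equals $\pi^2$ for
$\gamma$-almost every $(x,t)$.  For these pairs, the lemma says that $J_x>t$
on all of $\cE_x$.  By Fubini's theorem, for almost every $x$ with $b(x)>0$ we
may let $t\uparrow b(x)$ through such values.  We obtain $\cC_x=\cE_x$ and
$\det Q_x\geq b(x)$ on this open set.  There $\det Q_x$ is continuous and has
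essential supremum $b(x)$, so \eqref{eq:rigidity} follows.
\end{proof}

\begin{proof}[Lower codimensions and sharpness]
For $m<4$, replace $X$ by $(X,0):\Sigma\to\R^{n+m}\times\R^{4-m}$ and $G$ by
$G\oplus I$.  This preserves \eqref{eq:boundary}, $\vartheta$, $w_x$ and
$c_{\cE}$.  The new contact fiber consists of the pairs $(y,y')$ with
\[
 y\in\cC_x,\qquad |y'|^2<1-\langle G\Phi(x,y),\Phi(x,y)\rangle,
\]
and the new Jacobian on it is $\det Q_x(y)$.  For each $y\in\cC_x$ the
admissible $y'$ form a nonempty open ball, so $b$ is preserved too.  Thus both
sides of \eqref{eq:det} are unchanged, and the case $m=4$ applies.  In case of
equality, restricting to $y'=0$ gives \eqref{eq:rigidity}.

For sharpness, let $K=\proj_P\cE$ for any $n$-plane $P$, and take
$\Sigma=\overline K$ and $u=|x|^2/2$.  Condition \eqref{eq:boundary} holds
because $h_{\cE}=h_K$ on $P$.  For $x\in K$ we have $\cC_x=\cE_x$,
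$b=\vartheta=1$ and $V_x=|K|$.  By \eqref{eq:wV}, equality holds in
\eqref{eq:det}.
\end{proof}

\begin{remark}[The role of codimension four]
In $\R^m$ with $m>4$, the computation \eqref{eq:key} becomes
\[
 (r_e^m)''=\frac m4\,r_e^{m-4}\bigl((m-1)\beta^2-\beta^3\bigr)
 \leq\frac{m(m-2)}4\,r_e^{m-4},
\]
and the bound now depends on the radius.  For $s\leq1$ we have $r_e\leq1$, so
the proof of the lemma gives
$D_\varepsilon W_B(s)\leq\frac14m(m-2)\omega_m=\pi^2\omega_{m-4}$.  The
argument for \eqref{eq:Fatou} then yields \eqref{eq:det} with
$\omega_{n+m-4}/\omega_{m-4}$ in place of $\omega_n$.  This is the constant
that appears in \cite{Brendle} for codimension $m-2$.
\end{remark}

\section{Application to the Michael--Simon--Sobolev inequality}
\label{sec:applications}

We use the standard solvability of the Neumann problem; see
\cite[Section~6.7]{GilbargTrudinger} for the Schauder theory.  Let $\Sigma$ be
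connected, let $f>0$ and $\psi$ be smooth, and let $g\in C^{0,\alpha}(\Sigma)$
satisfy $\int_\Sigma g\dd\mu=\int_{\partial\Sigma}f\psi\dd\sigma$.  Then there
is $u\in C^{2,\alpha}(\Sigma)$ with $\diver_\Sigma(f\nabla^\Sigma u)=g$ in
$\Sigma$ and $\partial_\eta u=\psi$ on $\partial\Sigma$.

\begin{proof}[Proof of Corollary \ref{cor:MS}]
The function $M\mapsto M^{(n-1)/n}$ is strictly subadditive on $(0,\infty)$.
Hence the inequality for connected manifolds implies the strict inequality for
disconnected ones, and we assume that $\Sigma$ is connected.

\medskip
\noindent\textbf{Step 1: The inequality.}
Put $M=\int_\Sigma f^{n/(n-1)}\dd\mu$, write the left-hand side of
\eqref{eq:MS} as $n\kappa M$ with $\kappa\geq0$, and set
\[
 c=\kappa f^{\frac1{n-1}},\qquad Z=\nabla^\Sigma\log f+H.
\]
The function $h_{\cE}(Z)$ is Lipschitz, and the definition of $\kappa$ is the
compatibility condition for
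\[
 \diver_\Sigma(f\nabla^\Sigma u)=f\bigl(nc-h_{\cE}(Z)\bigr)
 \quad\text{in }\Sigma,\qquad
 \partial_\eta u=h_{\cE}(\eta)\quad\text{on }\partial\Sigma.
\]
Let $u\in C^{2,\alpha}(\Sigma)$ be a solution.  On its contact set,
\begin{equation}\label{eq:trace}
 \tr Q_x(y)=\Delta_\Sigma u-\langle H,y\rangle
 =nc-h_{\cE}(Z)-\langle Z,\Phi(x,y)\rangle\leq nc,
\end{equation}
because $-\Phi(x,y)\in\cE$.  As $\cE$ is open, equality requires $Z(x)=0$.
The arithmetic--geometric mean inequality gives $b\leq c^n$.  By
\eqref{eq:det} and \eqref{eq:wV},
\begin{equation}\label{eq:chain}
 1\leq\int_\Sigma\frac{b(x)}{\vartheta(x)V_x}\dd\mu
 \leq\int_\Sigma\frac{c^n}{V_*(\cE)}\dd\mu=\frac{\kappa^nM}{V_*(\cE)}.
\end{equation}
This is \eqref{eq:MS}.

\medskip
\noindent\textbf{Step 2: Equality forces a flat ellipsoid.}
Suppose that equality holds in \eqref{eq:MS}, and hence throughout
\eqref{eq:chain}.  Then $\kappa>0$, and almost everywhere $\vartheta=1$,
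$V_x=V_*(\cE)$ and $b=c^n$.  By \eqref{eq:rigidity}, for almost every $x$ we
have $\det Q_x=c^n$ on the nonempty open set $\cC_x=\cE_x$.  Equality then
holds in \eqref{eq:trace} and in the arithmetic--geometric mean inequality, so
$Z(x)=0$ and $Q_x=cI$ on $\cE_x$.  Since $Q_x$ is affine,
\[
 \nabla^\Sigma f=0,\qquad \II=0,\qquad D^2_\Sigma u=cI
\]
almost everywhere, and by continuity everywhere.  Thus $f$ and $c$ are
constant, the tangent plane is a fixed plane $P$, and $K=\proj_P\cE$ has
volume $V_*(\cE)$.  Integrating the last identity, we find $x_0$ such that
\[
 v=c(X-x_0),\qquad u=\tfrac c2|X-x_0|^2+\text{const}.
\]
We have $v(x)\in K$ whenever $\cE_x\neq\varnothing$, hence almost everywhere.
Also $v(\Sigma)\supset K$, since $\Phi(\cC)=\cE$.  By continuity and
compactness, $v(\Sigma)=\overline K$, that is,
$X(\Sigma)=x_0+c^{-1}\overline K$.

It remains to show that $X$, or equivalently $v$, is injective.  Since $u$ is
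a function of $X$, the multiplicity $\vartheta$ counts preimages under $X$.
On $\inte\Sigma$ the map $X$ is a local diffeomorphism into $x_0+P$, so two
interior points with the same image would give $\vartheta\geq2$ on a nonempty
open set.  Hence $v$ is injective on $\inte\Sigma$.  The smooth vector field
$-v$ points strictly inward along $\partial\Sigma$, so its time-one flow is an
injective map $\phi:\Sigma\to\inte\Sigma$.  It satisfies $v=e^{c}\,v\circ\phi$,
and therefore $v$ is injective on $\Sigma$.  As $\Sigma$ is compact, $X$ is an
embedding.

\medskip
\noindent\textbf{Step 3: The converse.}
Let $f$ be constant, say $f=1$, and let $X$ embed $\Sigma$ onto
$x_0+r\overline K$, where $K=\proj_P\cE$ and $|K|=V_*(\cE)$.  Then $H=0$, and
$h_{\cE}(\eta)=r^{-1}\langle X-x_0,\eta\rangle$ on $\partial\Sigma$.  By the
divergence theorem, both sides of \eqref{eq:MS} equal $nr^{n-1}|K|$.
\end{proof}

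\end{document}
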